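\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the rare mutations limit\\ for a steady state model of dispersal evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a bounded heterogeneous habitat, selection favors slow dispersal. Perthame and Souganidis made this precise for a population structured by space and by a continuous trait. As mutations become rare, steady states concentrate on the trait with the smallest diffusion rate, and their logarithmic transforms converge to the solution of a constrained Hamilton-Jacobi equation.
\smallskip

\noindent We give a short and elementary proof of the whole theorem. It does not use the convexity of the habitat, and it provides a rate of convergence for the total population.
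\smallskip

\noindent The limit of the total population is identified at the outset, by an energy argument. The dependence on space is controlled by the heat flow and a one-dimensional maximum principle. What remains is a problem in the trait variable alone.
\end{abstract}

\section{Selection of the slowest dispersal rate}
\label{sec:intro}

\paragraph{Dispersal as an evolving trait.}
When two species differ only in their diffusion rates and compete for an unevenly distributed resource, the slower one prevails \cite{Hastings,DHMP}. For a continuum of traits linked by mutations, selection appears instead as the concentration of a density into a Dirac mass, which can be described by a Hamilton-Jacobi equation with a constraint \cite{DJMP}. Perthame and Souganidis \cite{PS} carried out this program for the evolution of dispersal. The purpose of this note is to give a simpler proof of their main theorem.

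\paragraph{The model.}
Let $\Omega\subset\R^d$ be a bounded, connected, smooth domain with outer normal $\nu$. The density $n_\e(x,\theta)$ of individuals with position $x$ and trait $\theta$ solves
\begin{equation}\label{model}
\begin{cases}
-D(\theta)\Delta n_\e-\e^2\p_\theta^2 n_\e=n_\e\big(K(x)-\rho_\e(x)\big)\ \text{ in }\Omega\times\R,
\qquad \rho_\e=\displaystyle\int_0^1 n_\e\,d\theta,\\[2mm]
\p_\nu n_\e=0\ \text{ on }\p\Omega\times\R,\qquad n_\e\text{ is $1$-periodic in }\theta.
\end{cases}
\end{equation}
Throughout, $\nabla$ and $\Delta$ act on $x$, $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $C$ denotes constants independent of $\e\in(0,1]$. We assume that
\begin{gather}
K\in C^1(\overline\Omega)\ \text{ is positive and not constant},\label{asK}\\
D\in C^1(\R)\ \text{ is $1$-periodic, and }\ D(\theta)>D(\theta_m)=:D_m>0\ \text{ for }\theta\notin\theta_m+\Z.\label{asD}
\end{gather}
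These conditions follow from those of \cite{PS}, where $\Omega$ is also required to be convex. We consider an arbitrary family of positive solutions of \eqref{model}. For each fixed $\e$, elliptic regularity and Hopf's lemma show that $n_\e$ is $C^2$ and positive on $\overline\Omega\times\R$.

\paragraph{The expected limit.}
If only the trait $\theta_m$ survives, then $\rho_\e$ should approach the unique positive solution $N=N_m\in C^2(\overline\Omega)$ of the Fisher equation (see \cite{CC})
\begin{equation}\label{fisher}
-D_m\Delta N=N(K-N)\ \text{ in }\Omega,\qquad \p_\nu N=0\ \text{ on }\p\Omega.
\end{equation}
Let $H(\theta)$ be the principal eigenvalue of
\begin{equation}\label{eigen}
-D(\theta)\Delta\mathcal N+(N-K)\mathcal N=H(\theta)\,\mathcal N\ \text{ in }\Omega,\qquad \p_\nu\mathcal N=0\ \text{ on }\p\Omega,
\end{equation}
and let $\mathcal N(\cdot,\theta)\in C^2(\overline\Omega)$ be the positive eigenfunction of norm one. In the notation of \cite{PS}, $H(\theta)=H(\theta,N_m(\cdot))$. The ansatz $n_\e\approx\mathcal N e^{u(\theta)/\e}$ then suggests that
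\begin{equation}\label{chj}
-|u'|^2=-H(\theta)\ \text{ in }\R,\qquad \max u=0,\qquad u\text{ is $1$-periodic}.
\end{equation}
The equation is understood in the viscosity sense. This means that $u$ is continuous and that, for $\psi\in C^1$, we have $|\psi'|^2\ge H$ at the local maxima of $u-\psi$ and $|\psi'|^2\le H$ at its local minima. It suffices to check this for $\psi\in C^2$ and strict extrema \cite{CEL}.

\paragraph{The mathematical result.}
The following statement contains Theorem 1.1 of \cite{PS}. Here $\delta$ is the Dirac mass on $\R/\Z$.

\begin{theorem}\label{th:main}
Assume \eqref{asK} and \eqref{asD}. Then $\|\rho_\e-N_m\|\le C\e^{1/3}$ and, as $\e\to0$,
$$
n_\e\to N_m(x)\,\delta(\theta-\theta_m)\quad\text{weakly in the sense of measures}.
$$
Furthermore, $\e\ln n_\e$ converges uniformly on $\overline\Omega\times\R$ to the unique solution $u$ of \eqref{chj}, and $\max u=u(\theta_m)=0$.
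\end{theorem}

\paragraph{Earlier proofs and sources of the ideas.}
The proof in \cite{PS} extracts a limit $\rho$ of the $\rho_\e$ from $W^{2,p}$ estimates and bounds the gradient of $\e\ln n_\e$ by Bernstein's method. It then applies the perturbed test function method of Evans \cite{Evans}, and identifies $\rho$ last, by differentiating the eigenvalue problem associated with $\rho$.

Lam and Lou \cite{LL} independently treated the case $D(\theta)=\theta$ on an interval, where they also found the profile of the peak. They showed that the gradient bound holds without convexity, by the elliptic Harnack inequality and $L^p$ estimates \cite[Proposition 3.7]{LL}. They also pointed out that $K-\rho$ must be shown to be nonconstant, and proved this by a blow-up argument and a Liouville theorem on cylinders \cite[Lemma 3.4]{LL}. Later work concerns stability \cite{Lam}, conditional dispersal \cite{HLL}, the time dependent problem \cite{LLP} and numerical methods \cite{HR}.

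We reverse the order of \cite{PS} and prove first that $\rho_\e\to N_m$ (Lemma~\ref{lm:rho}). The effective Hamiltonian is then needed only for the known function $N_m$, and the possible degeneracy of $K-\rho$ never arises. The gradient bound is replaced by a comparison of $n_\e$ with its integral in $x$ (Lemma~\ref{lm:marginal}). An inequality of this kind is already in \cite{LL}, but we obtain it directly from the heat flow in $x$. To our knowledge, the proofs of these two lemmata are new.

Several ingredients are borrowed. Lemma~\ref{lm:bound} is the upper bound of \cite[Lemma 3.1]{LL}, where the idea is attributed to Turanova \cite{Turanova}. Lemma~\ref{lm:H} is the classical observation behind \cite{Hastings,DHMP}. The proof of Lemma~\ref{lm:rho} combines Picone's inequality, a vector-valued form of Kato's inequality \cite{Kato}, and the uniqueness argument of Brezis and Oswald \cite{BO}. Our derivation of \eqref{chj} is a dual form of the method of \cite{Evans}, and its uniqueness proof is the usual one for eikonal equations.

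\paragraph{Organization of the paper.}
Section~\ref{sec:bound} bounds $\rho_\e$, and Section~\ref{sec:H} determines the zeros of $H$. In Section~\ref{sec:chj} we state the two main lemmata and deduce Theorem~\ref{th:main}. The lemmata are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} contains final remarks.

\section{An upper bound on $\rho_\e$}
\label{sec:bound}

\begin{lemma}\label{lm:bound}
Let $B=(\max D)(\max K)/D_m$. Then $0<\rho_\e\le B$, and hence $|\rho_\e-K|\le B$.
\end{lemma}

\begin{proof}
The function $v_\e=\int_0^1Dn_\e\,d\theta$ lies between $D_m\rho_\e$ and $(\max D)\rho_\e$. Integrating \eqref{model} in $\theta$ gives
\begin{equation}\label{eq:v}
-\Delta v_\e=\rho_\e(K-\rho_\e)\ \text{ in }\Omega,\qquad \p_\nu v_\e=0\ \text{ on }\p\Omega.
\end{equation}
With $k=(\max D)(\max K)$, it follows that
$$
0\le\int_\Omega|\nabla(v_\e-k)_+|^2=\int_\Omega\rho_\e(K-\rho_\e)(v_\e-k)_+ .
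$$
On the open set $\{v_\e>k\}$ we have $\rho_\e>\max K$, so the last integrand is negative there. This set is therefore empty, and $\rho_\e\le k/D_m$.
\end{proof}

\section{The effective Hamiltonian}
\label{sec:H}

For $f>0$, Picone's inequality reads
\begin{equation}\label{picone}
\nabla f\cdot\nabla\frac{\phi^2}{f}=|\nabla\phi|^2-\Big|\nabla\phi-\frac{\phi}{f}\nabla f\Big|^2\le|\nabla\phi|^2 .
\end{equation}
Multiplying \eqref{fisher} by $\phi^2/N$ and by $N$, we therefore obtain
\begin{equation}\label{Q}
Q(\phi):=\int_\Omega \big(D_m|\nabla\phi|^2+(N-K)\phi^2\big)\ge0\ \text{ for all }\phi\in H^1(\Omega),\qquad Q(N)=0.
\end{equation}

\begin{lemma}\label{lm:H}
The function $H$ is continuous, vanishes on $\theta_m+\Z$, and is positive elsewhere.
\end{lemma}

\begin{proof}
Rayleigh's formula gives
\begin{equation}\label{rayleigh}
H(\theta)=\min_{\|\phi\|=1}\Big\{Q(\phi)+\big(D(\theta)-D_m\big)\|\nabla\phi\|^2\Big\},
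\end{equation}
with minimizer $\mathcal N(\cdot,\theta)$. The right side is a finite concave function of the number $D(\theta)\in(0,\infty)$, so $H$ is continuous. By \eqref{Q}, $H\ge0$ and $H(\theta_m)=0$. If $H(\theta)=0$ and $D(\theta)>D_m$, then $\mathcal N(\cdot,\theta)$ is constant, and \eqref{eigen} gives $N=K$. Then \eqref{fisher} forces $K$ to be constant, contrary to \eqref{asK}.
\end{proof}

\section{The constrained Hamilton-Jacobi equation}
\label{sec:chj}

We first prove the part of Theorem~\ref{th:main} that concerns $\e\ln n_\e$, with a formula for the limit. Set
$$
S(\theta)=\int_{\theta_m}^\theta\sqrt{H(s)}\,ds,\qquad L=S(\theta_m+1),\qquad I=[\theta_m,\theta_m+1].
$$

\begin{theorem}\label{th:u}
Problem \eqref{chj} has exactly one solution $u$. It is given on $I$ by $u=-\min(S,L-S)$, and $\e\ln n_\e\to u$ uniformly.
\end{theorem}

The proof rests on two lemmata, which are established in Section~\ref{sec:proofs}.

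\begin{lemma}[Comparison with the trait marginal]\label{lm:marginal}
Let $M_\e(\theta)=\int_\Omega n_\e(x,\theta)\,dx$. Then
$$
\e|M_\e'|\le\sqrt B\,M_\e\qquad\text{and}\qquad C^{-1}M_\e(\theta)\le n_\e(x,\theta)\le C M_\e(\theta)\ \text{ on }\overline\Omega\times\R.
$$
\end{lemma}

\begin{lemma}[Limit of the total population]\label{lm:rho}
We have $\|\rho_\e-N\|\le C\e^{1/3}$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{th:u}]
\emph{Step 1: compactness.} By Lemma~\ref{lm:marginal}, the periodic functions $U_\e=\e\ln M_\e$ are $\sqrt B$-Lipschitz and $|\e\ln n_\e-U_\e|\le C\e$. By Lemma~\ref{lm:rho},
\begin{equation}\label{mass}
\int_0^1e^{U_\e/\e}\,d\theta=\int_\Omega\rho_\e\ \longrightarrow\ \int_\Omega N\in(0,\infty).
\end{equation}
In particular, $U_\e$ takes the value $\e\ln\int_\Omega\rho_\e=o(1)$ at some point. Every sequence $\e\to0$ thus has a subsequence along which $U_\e$ and $\e\ln n_\e$ converge uniformly to a continuous periodic function $u(\theta)$ that vanishes somewhere. Since \eqref{mass} prevents $u$ from being positive anywhere, $\max u=0$.

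\smallskip
\emph{Step 2: the equation.} Fix $\theta_0$, let $\phi=\mathcal N(\cdot,\theta_0)$, and set $a_\e(\theta)=\int_\Omega\phi\, n_\e\,dx$. Green's formula, \eqref{model} and \eqref{eigen} give
$$
\e^2a_\e''=H(\theta_0)\,a_\e+\int_\Omega\Big[\big(D(\theta_0)-D(\theta)\big)\Delta\phi+(\rho_\e-N)\phi\Big]n_\e\,dx .
$$
By Lemma~\ref{lm:marginal}, the ratio $n_\e/a_\e$ lies between two positive constants. Hence $V_\e=\e\ln a_\e$ also converges uniformly to $u$ along the subsequence. Using Lemma~\ref{lm:rho} as well, we find
\begin{equation}\label{ode}
\e V_\e''+|V_\e'|^2=\frac{\e^2a_\e''}{a_\e}=H(\theta_0)+O\big(|\theta-\theta_0|+\e^{1/3}\big).
\end{equation}
Suppose that $\psi\in C^2$ and that $u-\psi$ has a strict local maximum at $\theta_0$. Then $V_\e-\psi$ has local maxima at points $\theta_\e\to\theta_0$, where $V_\e'=\psi'$ and $V_\e''\le\psi''$. Letting $\e\to0$ in \eqref{ode} at these points yields $|\psi'(\theta_0)|^2\ge H(\theta_0)$. At a strict local minimum the inequalities are reversed. Thus $u$ solves \eqref{chj}.

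\smallskip
\emph{Step 3: uniqueness.} Let $u$ be any solution of \eqref{chj}. The test function $\psi=0$ shows that $H\le0$ at the maximum points of $u$. By Lemma~\ref{lm:H}, $u$ therefore vanishes at both ends of $I$, and $H>0$ inside $I$.

Let $\sigma>0$. The functions $\psi=-(1+\sigma)S$ and $\psi=-(1+\sigma)(L-S)$ satisfy $|\psi'|^2>H$ inside $I$. For each of them, the minimum of $u-\psi$ over $I$ must be attained at an endpoint, so $u\ge\psi$. The function
$$
\psi=\sqrt{(S-L/2)^2+\sigma}-\sqrt{L^2/4+\sigma}
$$
satisfies $|\psi'|^2<H$ inside $I$. The maximum of $u-\psi$ over $I$ must be attained at an endpoint, so $u\le\psi$. Letting $\sigma\to0$, we obtain
$$
-\min(S,L-S)\le u\le|S-L/2|-L/2=-\min(S,L-S).
$$
This proves uniqueness, and with it the convergence of the whole family.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:main}]
Only the convergence of $n_\e$ remains. The formula for $u$ and Lemma~\ref{lm:H} show that $u(\theta_m)=0$ and that $u<0$ outside $\theta_m+\Z$. Hence $n_\e\to0$ uniformly when $\theta$ stays away from $\theta_m+\Z$. For every continuous function $g$ on $\overline\Omega\times\R/\Z$, Lemmata~\ref{lm:bound} and~\ref{lm:rho} then give
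$$
\int_0^1\!\!\int_\Omega g\,n_\e\,dx\,d\theta=\int_\Omega g(x,\theta_m)\rho_\e\,dx+o(1)\ \longrightarrow\ \int_\Omega g(x,\theta_m)N\,dx .
$$
\end{proof}

\section{Proofs of the two lemmata}
\label{sec:proofs}

In this section we write $n,\rho,M$ for $n_\e,\rho_\e,M_\e$. We use two classical properties of the Neumann heat semigroup $(P_t)_{t\ge0}$ of $\Omega$; see, for example, \cite{Ito}.
\begin{itemize}
\item It is strongly continuous on $C(\overline\Omega)$, and $\p_tP_tf=P_t\Delta f$ for $t\ge0$ whenever $f\in C^2(\overline\Omega)$ and $\p_\nu f=0$.
\item For $t>0$, it has a kernel $p_t(x,y)$ that is continuous and strictly positive on $\overline\Omega\times\overline\Omega$.
\end{itemize}

\begin{proof}[\bf Proof of Lemma~\ref{lm:marginal}]
Integrating \eqref{model} in $x$ and using Lemma~\ref{lm:bound}, we get
\begin{equation}\label{M}
\e^2|M''|\le BM .
\end{equation}
At a maximum or minimum of the periodic function $M'/M$, we have $(M'/M)^2=M''/M\le B/\e^2$. This proves the first assertion.

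Now fix $x\in\overline\Omega$ and let $w(t,\theta)=P_t[n(\cdot,\theta)](x)>0$. Since $D$ does not depend on $x$, applying $P_t$ to \eqref{model} gives $Dw_t+\e^2w_{\theta\theta}=P_t[(\rho-K)n](x)$. Therefore
\begin{equation}\label{w}
|Dw_t+\e^2w_{\theta\theta}|\le Bw .
\end{equation}
Let $\lambda=3B/D_m$. Suppose that $\ln(w/M)+\lambda t$ attains its maximum over $[0,1]\times\R/\Z$ at a point with $t<1$. At that point $w_t/w\le-\lambda$, $(\ln w)_\theta=(\ln M)'$ and $(\ln w)_{\theta\theta}\le(\ln M)''$. The last two relations give $w_{\theta\theta}/w\le M''/M$. By \eqref{M},
$$
\frac{Dw_t+\e^2w_{\theta\theta}}{w}\le-3B+B,
$$
which contradicts \eqref{w}. The maximum is thus attained at $t=1$. The same argument with all signs reversed shows that the minimum of $\ln(w/M)-\lambda t$ is attained at $t=1$.

Finally, $w(0,\theta)=n(x,\theta)$, while $w(1,\theta)/M(\theta)$ is an average of $p_1(x,\cdot)$. Hence
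$$
e^{-\lambda}\min p_1\le \frac{n(x,\theta)}{M(\theta)}\le e^{\lambda}\max p_1 .
$$
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lm:rho}]
For a number $\eta>0$ to be chosen, consider the quadratic form on $H^1(\Omega)$
$$
q(\phi)=\int_\Omega \big(D_m|\nabla\phi|^2+(\rho-K+\eta)\phi^2\big)=Q(\phi)+\int_\Omega(\rho-N+\eta)\phi^2 .
$$
We show that $q$ is nonnegative and almost vanishes at $\rho$, and then compare with \eqref{Q}.

\smallskip
\emph{Step 1: $q\ge0$ with $\eta=C\e^{2/3}$.} Let $h=\e^{2/3}$. Choose a periodic $C^1$ bump function $\chi(\theta)$, supported within distance $h/2$ of $\theta_m+\Z$, such that $\int_0^1\chi^2=1$ and $\int_0^1|\chi'|^2\le Ch^{-2}$. The number $\overline D=\int_0^1D\chi^2$ satisfies $D_m\le\overline D\le D_m+Ch$.

For $\phi\in H^1(\Omega)$, multiply \eqref{model} by $\phi(x)^2\chi(\theta)^2/n$ and integrate in both variables. Inequality \eqref{picone}, used in $x$ and in $\theta$, gives
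$$
\overline D\,\|\nabla\phi\|^2+\int_\Omega(\rho-K)\phi^2+C\e^2h^{-2}\|\phi\|^2\ge0 .
$$
Multiply this by $D_m/\overline D\in[1-Ch,1]$ and recall that $|\rho-K|\le B$. We obtain $q\ge0$ with $\eta=C(h+\e^2h^{-2})$, which is a constant multiple of $\e^{2/3}$.

\smallskip
\emph{Step 2: $q(\rho)\le C\eta$.} Let $r(\theta)=\|n(\cdot,\theta)\|$ and $R=\int_0^1r\,d\theta$. By Lemmata~\ref{lm:marginal} and~\ref{lm:bound}, $R\le C\int_0^1M=C\int_\Omega\rho\le C$. Multiply \eqref{model} by $n/r$ and integrate in both variables. Since $\int_\Omega n\,n_\theta\,dx=rr'$, the result is
$$
\int_0^1\frac1r\int_\Omega\big(D|\nabla n|^2+(\rho-K)n^2\big)\,dx\,d\theta
=-\e^2\int_0^1\frac{\|n_\theta\|^2-|r'|^2}{r}\,d\theta .
$$
The right side is nonpositive, because $|r'|\le\|n_\theta\|$. As $D\ge D_m$, it follows that
$$
\int_0^1\frac{q(n(\cdot,\theta))}{r(\theta)}\,d\theta\le\eta R .
$$
By Step 1, $\sqrt q$ is a continuous seminorm on $H^1(\Omega)$. The triangle and Cauchy-Schwarz inequalities now yield
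$$
q(\rho)\le\Big(\int_0^1\sqrt{q(n(\cdot,\theta))}\,d\theta\Big)^2\le R\int_0^1\frac{q(n(\cdot,\theta))}{r(\theta)}\,d\theta\le\eta R^2 .
$$

\smallskip
\emph{Step 3: conclusion.} From $Q(\rho)\ge0$ and Step 2, and from $Q(N)=0$ and Step 1, we get respectively
$$
\int_\Omega(\rho-N)\rho^2\le q(\rho)\le\eta R^2
\qquad\text{and}\qquad
\int_\Omega(N-\rho)N^2=\eta\|N\|^2-q(N)\le\eta\|N\|^2 .
$$
Adding the two inequalities gives
$$
\int_\Omega(\rho-N)^2(\rho+N)\le C\e^{2/3}.
$$
Since $\rho+N\ge\min N>0$, the lemma follows.
\end{proof}

\section{Conclusion and perspectives}
\label{sec:conclusion}

\paragraph{Conclusion.}
The proof rests on two features of the model. The diffusion rate does not depend on $x$, so the heat flow commutes with the second order part of \eqref{model}. The growth rate does not depend on $\theta$, so a single quadratic form controls all traits at once. The assumptions that $K$ is not constant and that $\theta_m$ is the only minimizer of $D$ enter only through Lemma~\ref{lm:H}.

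\paragraph{Two complements.}
Two further conclusions of \cite{PS} follow quickly. First, $\rho_\e\to N_m$ uniformly. Indeed, by \eqref{eq:v} and Lemma~\ref{lm:bound}, the $v_\e$ are bounded in $W^{2,p}(\Omega)$ for every finite $p$, and hence precompact in $C(\overline\Omega)$. Moreover, $v_\e-D_m\rho_\e=\int_0^1(D-D_m)n_\e\,d\theta$ tends to $0$ uniformly, because $\rho_\e\le B$ and $n_\e\to0$ uniformly away from $\theta_m+\Z$. So the $\rho_\e$ converge uniformly along subsequences, and Lemma~\ref{lm:rho} identifies the limit.

Second, the choice $\phi=N/\|N\|$ in \eqref{rayleigh} gives $0\le H\le C(D-D_m)$. Therefore $H(\theta_m)=H'(\theta_m)=0$, which is the condition of evolutionary stability in \cite{PS}.

\paragraph{Limits of the method.}
We do not claim that the rate $\e^{1/3}$ is sharp, and we do not recover the fine profile of the peak found in \cite{LL}. Lemma~\ref{lm:rho} relies on $n_\e$ being a positive steady state of a symmetric operator. It does not apply as it stands to the models with advection of \cite{HLL} or to the time dependent problem of \cite{LLP}.

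\end{document}
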